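# A short proof of Grünrock's well-posedness theorem for derivative Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünrock proved that $u_t-i\Delta u=\partial_\nu(\bar u^m)$ and $u_t-i\Delta u=(\nabla\bar u)^\beta$, $|\beta|=m\ge2$, are locally well posed in $H^s$ and $H^{s+1}$ respectively, on $\mathbb R^n$ and on $\mathbb T^n$, whenever $s\ge0$ and $s>\frac n2-\frac1{m-1}$. We give a short, self-contained proof of the whole theorem, including uniqueness in $X^{s,1/2}$ and the global $L^2$ result in dimension one. It rests on a single product estimate and a pointwise inequality between weights.

## 1. Introduction

### The theorem

The spatial domain is $\mathbb R^n$ or $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$. Frequencies $\xi$ lie in $G^n$, where $G=\mathbb R$ or $\mathbb Z$ respectively, and integrals over $\mathbb Z$ are sums. Let $\hat u$ be the unitary space-time Fourier transform. Write $\zeta=(\tau,\xi)$, $\sigma=\tau+|\xi|^2$, $\langle a\rangle=(1+|a|^2)^{1/2}$, and
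$$\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\sigma\rangle^b\hat u\|_{L^2}=\|e^{-it\Delta}u\|_{H^b_tH^s_x}.$$
Put $X=X^{s,1/2}$. For a time interval $I$, let $X(I)$ be the space of restrictions to $I$, with the quotient norm.

Let $A_0,\dots,A_m$ be spatial Fourier multipliers with $|A_0(\xi)|\le\langle\xi\rangle$ and $|A_i(\xi)|\le1$ for $i\ge1$. Set
$$\mathcal N(u_1,\dots,u_m)=A_0\big(\overline{A_1u_1}\cdots\overline{A_mu_m}\big),\qquad \mathcal N(u)=\mathcal N(u,\dots,u),$$
and consider
$$u_t-i\Delta u=\mathcal N(u),\qquad u(0)=\phi. \tag{1}$$

**Theorem 1.** *Let $n\ge1$, $m\ge2$, $s\ge0$ and $s>s_c:=\frac n2-\frac1{m-1}$. For every $R>0$ there is $T>0$ such that, whenever $\|\phi\|_{H^s}\le R$, problem (1) has a solution*
$$u\in X([-T,T])\cap C([-T,T];H^s).$$
*The map $\phi\mapsto u$ is Lipschitz from this ball into both spaces. On any interval $I\ni0$, problem (1) has at most one solution in $X(I)$.*

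The choice $A_0=\partial_\nu$, $A_i=1$ gives the nonlinearity $\partial_\nu(\bar u^m)$. For the nonlinearity $(\nabla\bar u)^\beta=\partial_{\nu_1}\bar u\cdots\partial_{\nu_m}\bar u$ with data in $H^{s+1}$, apply the theorem to $\langle\nabla\rangle u$, with $A_0=\langle\nabla\rangle$ and $A_i=\partial_{\nu_i}\langle\nabla\rangle^{-1}$.

**Theorem 2.** *On $\mathbb R$ and on $\mathbb T$, the equation $u_t-iu_{xx}=\partial_x(\bar u^2)$ conserves the $L^2$ norm and is globally well posed in $L^2$: Theorem 1 holds for it with $s=0$ and every $T$. The equation $u_t-iu_{xx}=(\bar u_x)^2$ is globally well posed in $\dot H^1$.*

These statements contain Theorems 1.1 and 1.2 and Corollary 1.1 of Grünrock [G].

### Previous proofs

The proof in [G] first derives two families of mixed-norm Strichartz estimates by complex interpolation. It then fixes six groups of Hölder and Sobolev exponents and proves four multilinear estimates (Lemmas 3.1–3.3 and Corollary 3.1 there). The nonlinearity is estimated twice, in $X^{s,-1/2}$ and in the auxiliary space $Y_s$ of [GTV]. The case $(n,m)=(1,2)$ has a separate proof. A time-cutoff lemma supplies a power of $T$, and the fixed point theory is taken as known.

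The cubic case on $\mathbb R$ is due to Takaoka [Tk]. Hirayama [H1, H2] reached $s=s_c$ on $\mathbb R^n$ for small data and $m+n\ge4$, using $U^2$ and $V^2$ spaces. Hirayama, Kinoshita and Okamoto [HKO] use these spaces for a related quadratic system on $\mathbb T^n$, including critical regularity for $n\ge3$, and refer to Grünrock's argument for $s=0$. I know of no proof other than Grünrock's that covers his full range.

### What is new

The range of exponents is Grünrock's. The contribution is a simpler proof, with three changes.

1. **One product estimate covers all interactions.** Recovering the derivative uses up the modulation weight of one factor. Among the $k+1$ factors of highest frequency, $k$ therefore keep their weight and can be placed in $L^{2k}$. Here $k=2$ or $3$. One Hölder inequality, with spatial exponents $2$, $2k$ and $\infty$, then applies wherever the exceptional factor is. This replaces Lemmas 3.1 and 3.2 and Corollaries 2.1, 2.2 and 3.1 of [G], together with the list of exponents.

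2. **The nonlinearity is estimated only once.** We use a weighted $L^2$ norm that controls both the $X^{s,1/2}$ norm of the solution and its continuity in $H^s$. This removes Lemma 3.3 and the second halves of Theorems 3.1 and 3.2 of [G].

3. **The unknown is never cut off in time.** Smallness comes from a large parameter in the weight. Only one factor has to carry this parameter, so the same inequality gives existence, Lipschitz dependence and uniqueness in all of $X(I)$.

Several ingredients are borrowed. The spaces $X^{s,b}$, the periodic estimates of Lemma 3 and the decomposition into cubes are Bourgain's [B]. The Cauchy–Schwarz proof of Lemma 3 follows [KPV, G], and the resonance inequality (9) is the one used in [G]. The symmetric notation is Tao's [T]. A related Hölder argument on $\mathbb R^n$ appears in [H2, §3]. Modified $X^{s,b}$ weights (see [B, BT]) and norms with a large parameter are familiar devices.

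No result of these papers is assumed. We use only Plancherel's theorem, the inequalities of Hölder, Sobolev and Bernstein, the contraction principle, and unique factorization in the Gaussian and Eisenstein integers. Implicit constants never depend on the parameters $N$ and $\lambda$ below, or on the position of a cube.

## 2. The product estimate

Put
$$k=\begin{cases}2,&n\ge2,\\3,&n=1,\end{cases}\qquad d=n(k-1)\ge2,\qquad \kappa=\frac d2-1.$$

**Lemma 3.** *(a) Let $b>\frac12$, $\delta>0$ and $N\ge1$. If the spatial frequencies of $v$ lie in a cube $Q$ of side $N$, then*
$$\|v\|_{L^{2k}_{t,x}}^k\lesssim N^{\kappa+\delta}\|v\|_{X^{0,b}}^k.$$
*(b) If $n=1$, then $\|v\|_{L^4_{t,x}}\lesssim\|v\|_{X^{0,2/5}}$ for all $v$.*

*Proof.* (a) Write $\hat v=\langle\sigma\rangle^{-b}f$, and let $\rho$ be the $k$-fold convolution of $\langle\cdot\rangle^{-2b}$ on $\mathbb R$. By Cauchy–Schwarz, the $k$-fold convolutions satisfy
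$$|\hat v*\dots*\hat v|^2\le K\cdot\big(|f|^2*\dots*|f|^2\big),\qquad K(\tau,\xi)=\int_{\substack{\xi_1+\dots+\xi_k=\xi\\ \xi_i\in Q}}\rho\Big(\tau+\sum_i|\xi_i|^2\Big).$$
Integrating gives $\|v\|_{L^{2k}}^{2k}=\|v^k\|_{L^2}^2\lesssim(\sup K)\,\|f\|_{L^2}^{2k}$.

For fixed $\xi$, use the differences $z=(\xi_1-\xi_2,\dots,\xi_{k-1}-\xi_k)\in G^d$ as variables. We have
$$\sum_i|\xi_i|^2=\frac{|\xi|^2}k+\frac{k-1}k\,q(z),\qquad q(z)=\begin{cases}|z|^2,&k=2,\\ z_1^2+z_1z_2+z_2^2,&k=3.\end{cases}$$
Hence
$$\sup K\lesssim\sup_{a\in\mathbb R}\int_{|z|_\infty\le N}\rho\Big(a+\frac{k-1}k\,q(z)\Big)\,dz. \tag{2}$$
Since $2b>1$, we have $\rho\lesssim\langle\cdot\rangle^{-2b}$, which is summable over unit intervals. It therefore suffices to show, uniformly in $r\in\mathbb R$, that
$$\operatorname{meas}\{z\in G^d:\ |z|_\infty\le N,\ r\le q(z)<r+1\}\lesssim N^{d-2+2\delta}.$$
Fixing all but two coordinates reduces this to $d=2$. On $\mathbb R^2$ the area is $O(1)$, because the area of $\{q<r\}$ is proportional to $\max(r,0)$.

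On $\mathbb Z^2$ we must count the solutions of $q(z)=\ell$ for one integer $0\le\ell\le3N^2$. They are the elements of norm $\ell$ in $\mathbb Z[i]$ or $\mathbb Z[e^{i\pi/3}]$. Both rings have unique factorization and at most six units, and each rational prime has at most two prime factors in them. So for $\ell=\prod p^{\alpha_p}\ge1$ there are at most $6\prod(\alpha_p+1)$ solutions. This is $O(\ell^\delta)=O(N^{2\delta})$, because $\alpha+1\le p^{\alpha\delta}$ for all but finitely many prime powers $p^\alpha$. For $\ell=0$ there is one solution.

(b) Repeat the derivation of (2) with $k=2$, $d=1$, $N=\infty$ and $b=\frac25$. Now $\rho$ is bounded, and $\rho\le|\cdot|^{-4/5}*|\cdot|^{-4/5}=c|\cdot|^{-3/5}$. With $y=\sqrt{2|a|}$ we have $|2a+z^2|\ge(|z|-y)^2$. So the integral in (2) is at most a constant times $\int_G\langle|z|-y\rangle^{-6/5}dz\lesssim1$. ∎

Let $\Gamma=\{(\zeta_0,\dots,\zeta_m):\sum_i\zeta_i=0\}$. Its measure $d\zeta_1\cdots d\zeta_m$ is invariant under permutations of all $m+1$ variables. Put
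$$W=\frac{\langle\xi_0\rangle^s}{\langle\xi_1\rangle^s\cdots\langle\xi_m\rangle^s}.$$

**Proposition 4.** *Under the hypotheses of Theorem 1 there is $b\in(0,\frac12)$ such that, for every $j\in\{0,\dots,m\}$ and all $f_i\ge0$,*
$$\int_\Gamma W\prod_{i\ne j}\langle\sigma_i\rangle^{-b}\prod_{i=0}^mf_i(\zeta_i)\lesssim\prod_{i=0}^m\|f_i\|_{L^2}. \tag{3}$$

*Proof.* By monotone convergence we may take the $f_i$ bounded and compactly supported.

**Step 1: order the frequencies.** On $\Gamma$ the two largest of the numbers $\langle\xi_i\rangle$ are comparable. Since $s\ge0$, the weight $W=\langle\xi_0\rangle^{2s}\prod_{i=0}^m\langle\xi_i\rangle^{-s}$ is at most a constant times the product of $\langle\xi_i\rangle^{-s}$ over the $m-1$ smallest frequencies. This bound is symmetric and $j$ is arbitrary, so we may relabel. It thus suffices to treat the region $|\xi_0|\ge\dots\ge|\xi_m|$, with $W$ replaced by $\prod_{i\ge2}\langle\xi_i\rangle^{-s}$.

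If $(n,m)=(1,2)$, bound this weight by $1$. Then (3), with $b=\frac25$, follows from Plancherel, Hölder and Lemma 3(b): put factor $j$ in $L^2_{t,x}$ and the other two in $L^4_{t,x}$.

In all other cases $m\ge k$ and $s_c\ge0$. Since $(k-1)s_c=\kappa+\frac{m-k}{m-1}$ and $s_c+\frac1{m-1}=\frac n2$, the ordering gives
$$\prod_{i\ge2}\langle\xi_i\rangle^{s_c}\ \ge\ \langle\xi_k\rangle^{(k-1)s_c}\prod_{i>k}\langle\xi_i\rangle^{s_c}\ \ge\ \langle\xi_k\rangle^\kappa\prod_{i>k}\langle\xi_i\rangle^{n/2}.$$
Also $\langle\xi_k\rangle^\kappa=\langle\xi_2\rangle^\kappa$, because $k=2$ or $\kappa=0$. With $\varepsilon=s-s_c>0$ we obtain
$$\prod_{i\ge2}\langle\xi_i\rangle^{-s}\le\langle\xi_2\rangle^{-\kappa-\varepsilon}\prod_{i>k}\langle\xi_i\rangle^{-n/2-\varepsilon}.$$
Our integral is therefore at most a constant times $\sum_{N=1,2,4,\dots}N^{-\kappa-\varepsilon}J_N(b)$, where
$$J_N(b)=\int_{\Gamma\cap\{|\xi_2|,\dots,|\xi_m|\le N\}}\ \prod_{i>k}\langle\xi_i\rangle^{-n/2-\varepsilon}\prod_{i\ne j}\langle\sigma_i\rangle^{-b}\prod_{i=0}^mf_i(\zeta_i).$$
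It remains to find $b<\frac12$ such that
$$J_N(b)\lesssim N^{\kappa+\varepsilon/2}\prod_{i=0}^m\|f_i\|_{L^2}. \tag{4}$$

**Step 2: localize to cubes.** Tile frequency space by cubes $Q$ of side $N$. In $J_N$, if $\xi_0\in Q$, then $\xi_1$ lies in the cube $Q^*$ of side $2mN$ concentric with $-Q$. The cubes $Q^*$ have bounded overlap, so
$$\sum_Q\|1_Qf_0\|_{L^2}\|1_{Q^*}f_1\|_{L^2}\lesssim\|f_0\|_{L^2}\|f_1\|_{L^2}.$$
In proving (4) we may thus assume that each $f_i$ has its $\xi$-support in a cube of side $2mN$. We also normalize $\|f_i\|_{L^2}=1$.

**Step 3: apply Hölder.** For any $b$, define $\hat v_j=f_j$ and $\hat v_i=\langle\sigma\rangle^{-b}f_i$ for $i\ne j$. Choose a set
$$S\subset\{0,\dots,k\}\quad\text{with}\quad |S|=k,\quad j\notin S.$$
By Plancherel,
$$J_N(b)\lesssim\iint\prod_{i\le k}|v_i|\prod_{i>k}\big|\langle\nabla\rangle^{-n/2-\varepsilon}v_i\big|\,dx\,dt.$$
Put the factors indexed by $S$ in $L^{2k}_x$, the one remaining factor with $i\le k$ in $L^2_x$, and the factors with $i>k$ in $L^\infty_x$. Since $H^{n/2+\varepsilon}\subset L^\infty$,
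$$J_N(b)\lesssim\int_{\mathbb R}\ \prod_{i\in S}\|v_i(t)\|_{L^{2k}_x}\prod_{i\notin S}\|v_i(t)\|_{L^2_x}\,dt. \tag{5}$$

We use (5) for two values of $b$, each time placing $v_j$ in $L^2_t$. Recall the Sobolev embedding $X^{0,b}\subset L^p_tL^2_x$ for $2\le p\le\infty$ and $b>\frac12-\frac1p$. Let $\delta=\frac14\min(\varepsilon,1)$.

- For $b_1>\frac12$, place the factors in $S$ in $L^{2k}_t$ and the remaining ones in $L^\infty_t$. Lemma 3(a) gives $J_N(b_1)\lesssim N^{\kappa+\delta}$.
- For $b_0=\frac12-\frac1{4m}$, use Bernstein's inequality $\|v_i(t)\|_{L^{2k}}\lesssim N^{d/(2k)}\|v_i(t)\|_{L^2}$ for $i\in S$, and place all $m$ factors other than $v_j$ in $L^{2m}_t$. This gives $J_N(b_0)\lesssim N^{d/2}=N^{\kappa+1}$.

Choose $b_1$ so close to $\frac12$ that $b:=\delta b_0+(1-\delta)b_1<\frac12$. Hölder's inequality in the integral defining $J_N$ yields
$$J_N(b)\le J_N(b_0)^\delta J_N(b_1)^{1-\delta}\lesssim N^{\kappa+2\delta}.$$
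This proves (4). ∎

**The meaning of the equation.** By duality and density, the case $j=0$ of (3) gives
$$\|u_1\cdots u_m\|_{L^2_tH^s_x}\lesssim\prod_i\|u_i\|_X$$
for the pointwise product. Thus $\mathcal N$ maps $X^m$ into $L^2_tH^{s-1}_x$, and it acts locally in time. If $u\in X(I)$ solves the equation in the sense of distributions, then $e^{-it\Delta}u\in H^1(I;H^{s-1})$. In particular $u$ is continuous in $H^{s-1}$, the initial condition makes sense, and (1) is equivalent to Duhamel's formula.

## 3. Recovering the derivative

Fix $b$ from Proposition 4 and put $\theta=\frac12-b>0$. For $\lambda\ge1$ define
$$w=\lambda+|\sigma|,\qquad \mu=\lambda^\theta w^b+\langle\xi\rangle\,1_{\{\langle\xi\rangle^2\le(m+1)w\}},$$
and
$$\|u\|_{X_\lambda}=\|\langle\xi\rangle^sw^{1/2}\hat u\|_{L^2},\qquad \|F\|_{Z_\lambda}=\|\langle\xi\rangle^s\mu^{-1}\hat F\|_{L^2}.$$
The lifespan will be $1/\lambda$. For each $\lambda$ the norm of $X_\lambda$ is equivalent to that of $X$, and $\|u\|_X\le\|u\|_{X_\lambda}$. Uniformly in $\lambda$,
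$$\mu\lesssim w^{1/2},\qquad \sup_\xi\int_{\mathbb R}\frac{\mu^2}{w^2}\,d\tau\lesssim1. \tag{6}$$
The first bound follows from $\lambda\le w$. The second follows from
$$\int_{\mathbb R}\lambda^{2\theta}w^{2b-2}\,d\tau=\frac1\theta,\qquad \int_{(m+1)w\ge\langle\xi\rangle^2}\frac{\langle\xi\rangle^2}{w^2}\,d\tau\le2(m+1).$$

**Lemma 5.** *For each $l\in\{1,\dots,m\}$,*
$$\|\mathcal N(u_1,\dots,u_m)\|_{Z_\lambda}\lesssim\lambda^{-\theta}\|u_l\|_{X_\lambda}\prod_{i\ne l}\|u_i\|_X. \tag{7}$$

*Proof.* We may take $l=1$. Put $L_i=\lambda+|\sigma_i|$ for $i=0,1$, and $L_i=\langle\sigma_i\rangle$ for $i\ge2$. For $i\ge1$ let $f_i(\zeta_i)=\langle\xi_i\rangle^sL_i^{1/2}|\hat u_i(\zeta_i)|$. Every factor in $\mathcal N$ is conjugated, so the output frequency is $\zeta_0=-(\zeta_1+\dots+\zeta_m)$. By duality it suffices to bound
$$\int_\Gamma W\,\frac{\langle\xi_0\rangle}{\mu(\zeta_0)}\prod_{i=1}^mL_i^{-1/2}\prod_{i=0}^mf_i(\zeta_i) \tag{8}$$
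for $f_0\ge0$ with $\|f_0\|_{L^2}=1$.

On $\Gamma$ we have $\sum_i\sigma_i=\sum_i|\xi_i|^2$. Hence, at a point where $L_j$ is the largest of $L_0,\dots,L_m$,
$$\langle\xi_0\rangle^2\le1+\sum_i|\sigma_i|\le(m+1)L_j. \tag{9}$$
If $j=0$, then (9) gives $\mu(\zeta_0)\ge\langle\xi_0\rangle$, and we use $L_1^{-1/2}\le\lambda^{-\theta}L_1^{-b}$. If $j\ge1$, then (9) gives $\langle\xi_0\rangle L_j^{-1/2}\lesssim1$, and we use $\mu(\zeta_0)^{-1}\le\lambda^{-\theta}L_0^{-b}$. Since $L_i\ge\langle\sigma_i\rangle$, in either case
$$\frac{\langle\xi_0\rangle}{\mu(\zeta_0)}\prod_{i=1}^mL_i^{-1/2}\lesssim\lambda^{-\theta}\prod_{\substack{0\le i\le m\\ i\ne j}}\langle\sigma_i\rangle^{-b}.$$
Insert this in (8), sum over $j$, and apply Proposition 4. ∎

**Lemma 6.** *There is a linear operator $E_\lambda$ with the following properties. Let $\phi\in H^s$ and $F\in L^2_tH^{s-1}_x$ with $\|F\|_{Z_\lambda}<\infty$. Then $u=E_\lambda(\phi,F)$ belongs to $C(\mathbb R;H^s)$,*
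$$u(t)=e^{it\Delta}\phi+\int_0^te^{i(t-t')\Delta}F(t')\,dt'\qquad\text{for }|t|\le1/\lambda, \tag{10}$$
*and*
$$\|u\|_{X_\lambda}+\|u\|_{L^\infty_tH^s_x}\lesssim B:=\|\phi\|_{H^s}+\|F\|_{Z_\lambda}.$$

*Proof.* Let $g=(\lambda+\partial_t)^{-1}e^{-it\Delta}F$, so that $e^{it\Delta}g$ has Fourier transform $\hat F/(\lambda+i\sigma)$. Note that $|\lambda+i\sigma|\ge w/\sqrt2$. The first bound in (6) gives $\|e^{it\Delta}g\|_{X_\lambda}\lesssim B$. The second, with Cauchy–Schwarz in $\tau$, gives
$$\|\langle\xi\rangle^sw^{-1}\hat F\|_{L^2_\xi L^1_\tau}\lesssim B.$$
By Fourier inversion and dominated convergence, $g\in C(\mathbb R;H^s)$ and $\sup_t\|g(t)\|_{H^s}\lesssim B$.

Fix $\psi\in C_c^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and define
$$h(t)=\psi(\lambda t)\Big(\phi-g(0)+\lambda\int_0^tg(t')\,dt'\Big),\qquad E_\lambda(\phi,F)=e^{it\Delta}(g+h).$$
Integrating $g'+\lambda g=e^{-it\Delta}F$ gives (10). The function $h\in C^1(\mathbb R;H^s)$ is supported in $|t|\le2/\lambda$ and satisfies
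$$\|h(t)\|_{H^s}+\lambda^{-1}\|h'(t)\|_{H^s}\lesssim B.$$
Since $\lambda+|\tau|\le2\lambda+\tau^2/\lambda$, we conclude that
$$\|e^{it\Delta}h\|_{X_\lambda}^2\le2\lambda\|h\|_{L^2_tH^s_x}^2+\lambda^{-1}\|h'\|_{L^2_tH^s_x}^2\lesssim B^2.\qquad∎$$

## 4. Proof of Theorem 1

For $u,v,z\in X$ put
$$D_{u,v}z=\sum_{l=1}^m\mathcal N(u,\dots,u,z,v,\dots,v),$$
with $z$ in position $l$. Then $\mathcal N(u)-\mathcal N(v)=D_{u,v}(u-v)$, and in particular $\mathcal N(u)=D_{u,0}u$. By Lemmas 5 and 6 there is a constant $C$, independent of $\lambda$, such that
$$\|E_\lambda(\phi,D_{u,v}z)\|_{X_\lambda\cap L^\infty_tH^s_x}\le C\|\phi\|_{H^s}+C\lambda^{-\theta}\big(\|u\|_X+\|v\|_X\big)^{m-1}\|z\|_{X_\lambda}. \tag{11}$$

**Existence and dependence on the data.** Choose $\lambda\ge1$ with $C\lambda^{-\theta}(4CR)^{m-1}\le\frac12$, and let $T=1/\lambda$. By (11), the map $u\mapsto E_\lambda(\phi,\mathcal N(u))$ sends the ball $\|u\|_{X_\lambda}\le2CR$ into itself and is a contraction there. By Lemma 6, its fixed point is continuous in $H^s$ and solves (1) on $[-T,T]$. If $u,v$ are the fixed points for data $\phi,\tilde\phi$, then (11) gives
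$$\|u-v\|_{X_\lambda\cap L^\infty_tH^s_x}\le2C\|\phi-\tilde\phi\|_{H^s}.$$

**Uniqueness.** Let $u,v\in X$ be extensions of two solutions on $I$ with the same data. Choose $\lambda\ge1$ with
$$C\lambda^{-\theta}(\|u\|_X+\|v\|_X)^{m-1}\le\tfrac12.$$
This is possible because these two norms do not depend on $\lambda$. Let $I_\lambda=I\cap[-1/\lambda,1/\lambda]$ and
$$\eta=\inf\{\|z\|_{X_\lambda}:\ z\in X,\ z=u-v\text{ on }I_\lambda\}<\infty.$$
If $z=u-v$ on $I_\lambda$, then Duhamel's formula shows that $E_\lambda(0,D_{u,v}z)=u-v$ on $I_\lambda$ as well. So (11) gives $\eta\le\eta/2$. Hence $\eta=0$, and $u=v$ on $I_\lambda$.

By time translation, the set $\{t\in I:u(t)=v(t)\}$ is open in $I$. It is closed by continuity in $H^{s-1}$, so it equals $I$. ∎

## 5. Proof of Theorem 2

Let $s=0$ and $\mathcal N(u)=\partial_x(\bar u^2)$, and let $u\in X$ solve the equation on $(-T,T)$. Let $u_N$ be the projection of $u$ to the frequencies $|\xi|\le N$. Then $u_N\to u$ in $X$, and
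$$\int\mathcal N(u_N)\,\overline{u_N}\,dx=\frac23\int\partial_x\big(\overline{u_N}^{\,3}\big)\,dx=0.$$
Consequently, for almost every $t\in(-T,T)$,
$$\frac d{dt}\|u_N\|_{L^2}^2=2\operatorname{Re}\int\big(\mathcal N(u)-\mathcal N(u_N)\big)\overline{u_N}\,dx.$$
Let $\chi\in C_c^\infty((-T,T))$ be real. Multiplication by $\chi$ is bounded on $H^{1/2}_t$, hence on $X$. Therefore
$$\Big|\int\chi'(t)\|u_N(t)\|_{L^2}^2\,dt\Big|\le2\,\|\mathcal N(u)-\mathcal N(u_N)\|_{X^{0,-1/2}}\|\chi u\|_X.$$
The right side tends to zero by (6) and (7) with $\lambda=1$. Thus the continuous function $\|u(t)\|_{L^2}^2$ has zero distributional derivative, and so it is constant.

Theorem 1 can now be iterated in both time directions, on overlapping intervals of a fixed length. The solutions agree on the overlaps by uniqueness. A smooth partition of unity in time shows that the resulting solution $u\in C(\mathbb R;L^2)$ lies in $X(I)$ for every bounded interval $I$. Composing finitely many local estimates gives Lipschitz dependence on bounded sets of data.

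Finally, if $u$ solves $u_t-iu_{xx}=(\bar u_x)^2$ with datum $\phi\in\dot H^1$, then $v=u_x$ solves the equation just treated, with datum $\phi_x\in L^2$. Conversely, given that global solution $v$, the distribution
$$u(t)=\phi+\int_0^t\big(iv_x+\bar v^2\big)\,dt'$$
satisfies $u_x=v$, and it is the only solution with datum $\phi$ and this derivative. Since $\|u\|_{\dot H^1}=\|v\|_{L^2}$, existence, continuity, Lipschitz dependence, and uniqueness in the class $u_x\in X^{0,1/2}(I)$ all transfer from $v$ to $u$. ∎
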